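# Condensation of critical eigenvectors at the Anderson transition in disordered Hatano–Nelson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resolve the transition between the non-Hermitian skin effect and Anderson localization at the level of individual eigenvectors, for i.i.d. potentials of any strength. On $N$ sites, the sign of the Lyapunov exponent decides the type of every eigenvector outside a window of width $N^{-1/2}$, up to logarithms. Inside this window a new regime appears. The critical eigenvectors follow one common Brownian motion and condense at its local maxima, in clusters of asymptotically identical vectors. We determine the laws of the positions and sizes of the clusters, and show that the skin has a power-law tail.

## 1. Introduction

Two mechanisms compete to localize the eigenvectors of an open Hatano–Nelson chain [14]. Non-reciprocal hopping pushes them to one edge, which is the non-Hermitian skin effect (NHSE). Disorder pins them at scattered sites of the bulk, which is Anderson localization [2].

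Barandun [3] compared the sign of the Lyapunov exponent $L_\gamma(\lambda)$ with the position of $\lambda$ relative to the winding region $\mathbb W$ of the clean chain. The two agree up to an error $O(s)$ for Cauchy potentials of scale $s$, and [3] also treats a joint limit of weak disorder and weak non-reciprocity. These statements concern the Lyapunov exponent. They give no estimate on the eigenvectors of a finite chain, and [3] leaves open whether the states at the transition are delocalized or multifractal.

We treat the eigenvectors themselves, at fixed disorder and fixed non-reciprocity.

- Every eigenvector with eigenvalue in a given compact interval lies within distance $L_\gamma(\lambda)^{-2}\log^CN$ of the edge if $L_\gamma(\lambda)<0$, and of its Anderson centre if $L_\gamma(\lambda)>0$. For Cauchy potentials the exact *a priori* criterion is $\lambda+is\in\mathbb W$.
- Near a regular mobility edge there are of order $\sqrt N$ critical eigenvectors. All but an arbitrarily small fraction of them coincide, up to sign and a vanishing error, with one of boundedly many vectors localized in the bulk.
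- Two eigenvectors drawn at the mobility edge are asymptotically equal with probability $1/2$, and orthogonal otherwise. The rescaled position of each has the Beta$(\frac12,\frac32)$ law, and the cluster sizes are Poisson–Dirichlet.
- The proportion of skin modes that peak beyond depth $D$ is of order $D^{-1/2}$, with an explicit prefactor that remains random.

The sign criterion itself is not new. It goes back to [14], governs the eigenvalues of the ring [11], and is used for open chains in [1, 10, 27]. Exact exponential rates for Hermitian eigenfunctions are proved in [12], with errors $o(N)$, which cannot resolve the critical window. Brownian fluctuations of one randomly chosen Hermitian eigenvector were obtained in [24, 8], and predicted for the non-Hermitian ring in [25], see also [17].

The closest phenomenon is Longhi's erratic skin effect [19], whose dynamics obeys an arcsine law [30]. There the imaginary gauge field is itself random with mean zero, so a random walk multiplies all eigenvectors by an exact similarity transformation. Our gauge field is constant, and each eigenvalue generates its own walk through the transfer matrices. The main task is to prove that these walks agree, simultaneously for all critical eigenvalues and on every length scale. To our knowledge the resulting condensation has not been described before.

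The sections are organized as follows.

- **Section 2** fixes the model and the conventions.
- **Section 3** makes the results explicit for the Lloyd model.
- **Section 4** proves the transition for general potentials.
- **Section 5** treats the critical regime and contains our main results, Theorems 5.2–5.4.

## 2. Notation

Fix $\gamma>0$ and consider
$$H^\gamma_{\rm HN}=\sum_i e^{-\gamma}|i+1\rangle\langle i|+e^{\gamma}|i\rangle\langle i+1|+V_i|i\rangle\langle i| .$$
Throughout, the $V_i$ are real, i.i.d. and not almost surely constant, and $\mathbb E|V_0|^\eta<\infty$ for some $\eta>0$. Bernoulli, uniform and Cauchy potentials are all allowed.

For an integer interval $\Lambda$, let $H_\Lambda$ be the restriction of the Hermitian operator $H^0_{\rm HN}$ to $\Lambda$. Put $P_\Lambda(z)=\det(z-H_\Lambda)$ and $P_\emptyset=1$. Let $\mathcal N_\Lambda(J)$ be the number of eigenvalues of $H_\Lambda$ in $J$.

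The restriction of $H^\gamma_{\rm HN}$ to $[1,N]$ is similar to $H_{[1,N]}$, so its eigenvalues $\lambda$ are real and simple. Its real unit eigenvectors are
$$v_\lambda(n)\propto e^{-\gamma n}\psi_\lambda(n),\qquad \psi_\lambda(n):=P_{[1,n-1]}(\lambda)\propto P_{[n+1,N]}(\lambda).\tag{2.1}$$
We write $n_\lambda$ for the first site at which $|v_\lambda|$ is maximal.

**Definition 2.1.** With $t_j(z)=\begin{pmatrix}z-V_j&-1\\1&0\end{pmatrix}$, the Lyapunov exponents are
$$L_0(z)=\lim_{n\to\infty} \tfrac1n\mathbb E\log\|t_n(z)\cdots t_1(z)\|,\qquad L_\gamma=L_0-\gamma .$$
The density of states measure is $k(J)=\lim n^{-1}\mathbb E\,\mathcal N_{[1,n]}(J)$. A *mobility edge* is a real zero $\lambda_c$ of $L_\gamma$.

The winding region $\mathbb W$ is the interior of the ellipse $\{2\cosh(\gamma+i\omega):\omega\in\mathbb R\}$.

We fix a compact interval $I$, and use auxiliary estimates on a slightly larger one without comment. Set
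$$\ell=\lceil\log^2N\rceil,\qquad y=e^{-\ell}.$$
We write $\tilde O(A)$ for a quantity bounded by $A\log^CN$, with $C$ deterministic. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability smaller than any power of $1/N$. By Borel–Cantelli it then holds almost surely for all large $N$. An example is $\Omega_0=\{\max_{1\le j\le N}|V_j|\le e^\ell\}$.

## 3. The non-Hermitian Lloyd model

For centred Cauchy potentials of scale $s$, Lloyd and Thouless [18, 28] found
$$L_0(\lambda)+i\pi k((\lambda,\infty))=\operatorname{arcosh}\frac{\lambda+is}2 .\tag{3.1}$$
The corresponding shift of the ellipse is known for the spectrum of the ring [4, 11]. Our general theorems turn it into an exact criterion for the eigenvectors of the open chain.

**Theorem 3.1.** *Let $s>0$. Almost surely, for all large $N$ and every eigenvalue $\lambda\in I$, the vector $v_\lambda$ obeys the skin bound (4.6) if $\lambda+is\in\mathbb W$, and the Anderson bound (4.7) if $\lambda+is\notin\overline{\mathbb W}$.*

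*If $s=2\sinh\gamma\sin\omega$ with $0<\omega<\pi/2$, the mobility edges are $\pm2\cosh\gamma\cos\omega$. The proportion of eigenvalues between them tends to $1-2\omega/\pi$. Theorems 5.2–5.4 apply at both edges, with $\rho/|L_0'|=\pi^{-1}\coth\gamma\tan\omega$.*

*Proof.* We have $\mathbb W=\{z:\operatorname{Re}\operatorname{arcosh}(z/2)<\gamma\}$. By (3.1), $L_\gamma(\lambda)$ is therefore negative when $\lambda+is\in\mathbb W$ and positive when $\lambda+is\notin\overline{\mathbb W}$, and Theorem 4.5 applies.

At the two edges the right side of (3.1) equals $\gamma+i\omega$ and $\gamma+i(\pi-\omega)$, which gives the proportion. At the right edge its derivative is $L_0'-i\pi\rho=1/(2\sinh(\gamma+i\omega))$, where $\rho$ is the density of $k$. The left edge is symmetric. ∎

In particular, eigenvalues with $2\cosh\gamma\cos\omega<|\lambda|<2\cosh\gamma$ lie in $\mathbb W$ but are Anderson localized. The error term in [3] thus reflects a true displacement of the transition.

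## 4. General potentials

### 4.1 The Hermitian model

We use three published facts.

**(F1)** [5, 21] $L_0>0$ on $\mathbb R$, the distribution function of $k$ is locally Hölder continuous, and $L_0(z)=\int\log|z-x|\,dk(x)$. Hence $L_0$ is locally Hölder on $\mathbb C$. For $\operatorname{Im}z>0$, one has $L_0(z)=\lim n^{-1}\mathbb E\log|P_{[1,n]}(z)|$.

**(F2)** [29, 23] For each $\epsilon>0$ there are $C,c>0$ such that, for all $E\in I$ and $n\geq1$,
$$\mathbb P\big(\big|\log|P_{[1,n]}(E)|-nL_0(E)\big|>\epsilon n\big)\le Ce^{-cn}.$$

**(F3)** [6, §3.1] Fix $E\in\mathbb R$. There is $\sigma>0$ such that, for each $p>2$, an extension of the probability space carries a standard Brownian motion $\mathcal B$ with
$$\log\|t_n(E)\cdots t_1(E)e_1\|=nL_0(E)+\sigma\mathcal B(n)+o(n^{1/p})\quad\text{a.s.}$$
The hypotheses of [6] are strong irreducibility, proximality and a logarithmic moment of order $p$. They hold here at every $E$, see [5, 20].

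The next lemma is a Wegner estimate of the type proved in [5].

**Lemma 4.1.** *There are $\alpha\in(0,1]$ and $C,c>0$ such that, for $E\in I$, $0<\kappa<1$ and every interval $\Lambda$,*
$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H_\Lambda)\le\kappa\big)\le C|\Lambda|\,(\kappa^\alpha+e^{-c|\Lambda|}).$$

*Proof.* Let $L_*=\min_IL_0$ and $r=\min(|\Lambda|,\lfloor L_*^{-1}\log\kappa^{-1}\rfloor)$. We may assume that $r$ is large.

Let $Q=\Lambda\cap[m-r,m+r]$ with $m\in\Lambda$, and let $G=(E-H_Q)^{-1}$. By Cramer's rule, $|G(i,j)|=|P_{Q\cap(-\infty,i)}P_{Q\cap(j,\infty)}/P_Q|$ for $i\le j$. Apply (F2) to intervals longer than a small multiple of $r$. For shorter intervals use Markov's inequality and $\mathbb E|P_{[1,n]}|^\eta\le C^n$. Outside an event of probability $C|\Lambda|e^{-cr}$ we obtain, for all $m,i,j$,
$$|G(i,j)|\le e^{-L_*|i-j|+L_*r/2}.$$
Suppose that an eigenvector with eigenvalue within $\kappa$ of $E$ has its largest entry at $m$. Solving its equation on $Q$ gives $1\le\kappa(2r+1)e^{L_*r/2}+2e^{-L_*r/2}$. This is false, because $\kappa\le e^{-L_*r}$. ∎

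### 4.2 Estimates uniform in the frequency

The eigenvalues depend on the potential, so we need estimates that hold at all frequencies at once. We obtain them for the regularized quantity
$$X_\Lambda(E)=\log|P_\Lambda(E+iy)|,\qquad \Lambda\subset[1,N].$$
Factoring $P_\Lambda$ over its roots shows that $|X_\Lambda|\le C\ell|\Lambda|$ on $\Omega_0$, and that
$$\operatorname{dist}(E,\operatorname{spec}H_\Lambda)>Ny\ \Longrightarrow\ \log|P_\Lambda(E)|=X_\Lambda(E)+O(1).\tag{4.1}$$

Let $\Lambda,\Lambda'$ be adjacent intervals, joined by the bond $(j,j+1)$. Then $P_{\Lambda\cup\Lambda'}=P_\Lambda P_{\Lambda'}(1-gg')$, where $g,g'$ are the diagonal entries of the two resolvents at the ends of this bond. Moreover $(1-gg')^{-1}=1+(z-H_{\Lambda\cup\Lambda'})^{-1}(j,j+1)$. At $z=E+iy$ all resolvent entries are bounded by $1/y$, so
$$|X_{\Lambda\cup\Lambda'}-X_\Lambda-X_{\Lambda'}|\le3\ell .\tag{4.2}$$
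By interlacing, $\mathcal N_\Lambda(J)$ satisfies the same inequality with $2$ in place of $3\ell$, for any interval $J$.

**Lemma 4.2.** *Let $F_\Lambda$ be a translation covariant function of $V|_\Lambda$ with finite moments. Assume $|F_{\Lambda\cup\Lambda'}-F_\Lambda-F_{\Lambda'}|\le K$ for adjacent intervals, and let $f=\lim\mathbb EF_\Lambda/|\Lambda|$. For any partition of $\Lambda$ into intervals $\Lambda_1,\dots,\Lambda_r$ and any $p\ge2$,*
$$\big\|F_\Lambda-f|\Lambda|\big\|_p\le Cp\Big(K\sqrt r+\big\|\big(\textstyle\sum_iF_{\Lambda_i}^2\big)^{1/2}\big\|_p\Big).$$

*Proof.* The sequences $\pm\mathbb EF_{[1,n]}+K$ are subadditive, so $f$ exists and $|\mathbb EF_\Lambda-f|\Lambda||\le K$.

Reveal the blocks one at a time. The variable $F_\Lambda$ differs by at most $U_i=2K+|F_{\Lambda_i}|$ from a variable independent of $V|_{\Lambda_i}$. The $i$-th martingale difference is therefore at most $U_i+\mathbb EU_i$ in modulus. Burkholder's inequality, whose constant is $p-1$, concludes the proof. ∎

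Near a mobility edge $\lambda_c$, which we take in the interior of $I$, we use the parameters
$$0<b<\tfrac12,\qquad 0<\theta\le\alpha b/50,\qquad w=N^\theta,\qquad\kappa=N^{-b/2},$$
and the window $I_N=[\lambda_c-N^{-b},\lambda_c+N^{-b}]$.

**Proposition 4.3.** *W.o.p., the following hold for all intervals $\Lambda\subset[1,N]$.*

*(a) For all $E\in I$ and all intervals $J\subset I$,*
$$X_\Lambda(E)=|\Lambda|L_0(E)+\tilde O(\sqrt{|\Lambda|}),\qquad\mathcal N_\Lambda(J)=|\Lambda|k(J)+\tilde O(\sqrt{|\Lambda|}).$$

*(b) For all $E\in I_N$ and all intervals $J\subset I_N$,*
$$X_\Lambda(E)-X_\Lambda(\lambda_c)=|\Lambda|L_\gamma(E)+\tilde O\big(w+\sqrt{|\Lambda|/w}\big),$$
$$\mathcal N_\Lambda(J)=|\Lambda|k(J)+\tilde O\big(w+\sqrt{|\Lambda|/w}\big).$$

*Proof.* Take $p=\ell^2$. A random variable exceeds $e$ times its $L^p$ norm with probability at most $e^{-\ell^2}$. This allows a union bound over all $\Lambda$, and over all $E$ and all endpoints of $J$ in a grid of mesh at most $y^2$.

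The remaining values follow because $X_\Lambda$ is $N/y$-Lipschitz, $\mathcal N_\Lambda$ is monotone in $J$, and (F1) gives Hölder continuity. By (F1) we may also replace $L_0(E+iy)$ by $L_0(E)$. So it suffices to bound the right side in Lemma 4.2, where $K\le6\ell$.

For (a), use blocks of one site. Then $|X_{\{j\}}|\le C\ell+\log(1+|V_j|)$, which has $L^p$ norm $\tilde O(1)$, and $\mathcal N_{\{j\}}\le1$.

For (b), let $F_\Lambda$ be $X_\Lambda(E)-X_\Lambda(\lambda_c)$ or $\mathcal N_\Lambda(J)$. Each eigenvalue of $H_\Lambda$ contributes at most $2\ell$ to $|F_\Lambda|$, which settles the case $|\Lambda|\le 2w$. Otherwise, split $\Lambda$ into $r\le|\Lambda|/w$ blocks with lengths between $w$ and $3w$.

Call a block bad if it has an eigenvalue within $\kappa$ of $\lambda_c$. By Lemma 4.1 this has probability at most $w^{-2}$. On a good block, $|F|\le CwN^{-b}/\kappa\le1$. On a bad block, $|F|\le Cw\ell$. The number $Z$ of bad blocks is a sum of independent Bernoulli variables, so $\|Z\|_p\le C(rw^{-2}+p)$. Hence
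$$\big\|\big(\textstyle\sum_iF_{\Lambda_i}^2\big)^{1/2}\big\|_p\le\sqrt r+Cw\ell\,\|Z\|_p^{1/2}=\tilde O(\sqrt r+w).\qquad∎$$

The gain $w^{-1/2}$ in (b) is what will make all critical eigenvectors follow the same walk.

Define the *centre* $m=m_\lambda$ of an eigenvalue $\lambda$ as the smallest $n\ge\ell$ with $\operatorname{dist}(\lambda,\operatorname{spec}H_{[1,n]})\le Ny$. It exists because $n=N$ qualifies. Set
$$Y_\lambda(n)=\begin{cases}X_{[1,n]}(\lambda)-\gamma n,&n\le m,\\ X_{[1,m]}(\lambda)-X_{[m+1,n]}(\lambda)-\gamma n,&n>m.\end{cases}$$

**Proposition 4.4.** *W.o.p., every eigenvalue $\lambda\in I$ satisfies*
$$\log|e^{-\gamma n}\psi_\lambda(n)|=Y_\lambda(n)+\tilde O(1)\tag{4.3}$$
*for $n=1$, for $n=m$ and for all $n>\ell$. For the remaining $n$ the same holds with $\le$.*

*Proof.* We exclude double resonances, as in the usual proofs of localization [5, 20]. For $\ell\le j\le n<N$, the matrices $H_{[1,j]}$ and $H_{[n+1,N]}$ are independent. Condition on the second and apply Lemma 4.1 to the first. A union bound shows that, w.o.p., no such pair has eigenvalues near $I$ within $2Ny$ of each other.

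Taking $j=m$, we see that $\lambda$ is more than $Ny$ away from $\operatorname{spec}H_{[n+1,N]}$ for every $n\ge m$. By (2.1), (4.1) and (4.2),
$$\log|\psi_\lambda(n)/\psi_\lambda(m)|=-X_{[m+1,n]}(\lambda)+O(\ell),\qquad n\ge m.\tag{4.4}$$

Now work on $\Omega_0$. For $\ell<n\le m$, the minimality of $m$ and (4.1) give $\log|\psi_\lambda(n)|=X_{[1,n]}(\lambda)+O(\ell)$. For $n\le\ell$ we have $|\psi_\lambda(n)|\le e^{O(\ell^2)}$ and $Y_\lambda(n)=O(\ell^2)$, while $\psi_\lambda(1)=1$.

It remains to bound $|\psi_\lambda(m)|$ from below when $m=\ell$. Since $\|t_j^{-1}\|\le e^{O(\ell)}$, we have $|\psi_\lambda(\ell)|+|\psi_\lambda(\ell+1)|\ge e^{-O(\ell^2)}$. By (4.4), these two terms differ by a factor $e^{O(\ell)}$. ∎

### 4.3 Phase transition

**Theorem 4.5.** *There is $C$ such that, almost surely for all large $N$, every eigenvalue $\lambda\in I$ has the following properties. With $m=m_\lambda$ and $n>\ell$,*
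$$\log\Big|\frac{v_\lambda(n)}{v_\lambda(m)}\Big|=-L_0(\lambda)|n-m|-\gamma(n-m)+\tilde O\big(\sqrt{1+|n-m|}\big).\tag{4.5}$$
*Writing $\delta=L_\gamma(\lambda)$ and $d=\delta^{-2}\log^CN$,*
$$\delta<0\ \Longrightarrow\ |v_\lambda(n)|\le e^{-|\delta|n/2}\quad\text{for }n\ge d,\tag{4.6}$$
$$\delta>0\ \Longrightarrow\ |v_\lambda(n)|\le e^{-\delta|n-m|/2}\quad\text{for }|n-m|\ge d.\tag{4.7}$$
*Moreover, the centres are equidistributed. For all intervals $J\subset I$ and $\Lambda\subset[1,N]$,*
$$\#\{\lambda\in J:m_\lambda\in\Lambda\}=|\Lambda|k(J)+\tilde O(\sqrt N).\tag{4.8}$$
*If $J$ lies within $N^{-b}/2$ of $\lambda_c$, the error in (4.8) is $\tilde O(\sqrt{N/w})$.*

*Proof.* Proposition 4.4, (4.2) and Proposition 4.3(a) give (4.5), and give it with $\le$ for $n\le\ell$. The slope on the right of (4.5) is $\delta$ before $m$ and $-(L_0+\gamma)\le-|\delta|$ after $m$. Compare $v_\lambda(n)$ with $v_\lambda(1)$ and with $v_\lambda(m)$, both of which are at most $1$ in modulus. This gives
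$$\log|v_\lambda(n)|\le\delta n+\tilde O(\sqrt n),\qquad\log|v_\lambda(n)|\le-\delta|n-m|+\tilde O\big(\sqrt{1+|n-m|}\big),$$
and (4.6) and (4.7) follow.

Removing the factor $e^{-\gamma n}$ from (4.5) shows that the unit vector $\psi_\lambda/\|\psi_\lambda\|$ is at most $y$ in modulus beyond a distance $R_0=\tilde O(1)$ from $m_\lambda$. Let $\Lambda^+$ be the $R_0$-neighbourhood of $\Lambda$ in $[1,N]$.

Restrict to $\Lambda^+$ the orthonormal vectors with $\lambda\in J$ and $m_\lambda\in\Lambda$. Each changes by at most $\sqrt Ny$, and solves the eigenvalue equation of $H_{\Lambda^+}$ up to $2y$. The restrictions are thus linearly independent, and on their span
$$\|(H_{\Lambda^+}-E_J)f\|\le(|J|/2+\sqrt y)\|f\|,$$
where $E_J$ is the midpoint of $J$. By the min-max principle, the left side of (4.8) is at most $\mathcal N_{\Lambda^+}(J^+)$, where $J^+$ is the closed $\sqrt y$-neighbourhood of $J$.

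Proposition 4.3 and (F1) now give the upper bound in (4.8), with either error. For the lower bound, subtract from $\mathcal N_{[1,N]}(J)$ the upper bounds for the two components of $[1,N]\setminus\Lambda$. ∎

## 5. The critical regime

### 5.1 A common Brownian motion

Theorem 4.5 leaves undecided the eigenvalues with $|L_\gamma(\lambda)|=\tilde O(N^{-1/2})$. Fix a mobility edge $\lambda_c$, and take $\sigma$ and $\mathcal B$ from (F3) with $E=\lambda_c$ and $p=1/\theta$. Put $S_n=X_{[1,n]}(\lambda_c)-\gamma n$.

By Lemma 4.1, w.o.p. the hypothesis of (4.1) holds at $\lambda_c$ for all intervals $[1,n]$ with $\ell\le n\le N$. Since $t_n\cdots t_1e_1=(P_{[1,n]},P_{[1,n-1]})^{\mathsf T}$, fact (F3) gives, almost surely for large $N$,
$$S_{\lfloor t\rfloor}=\sigma\mathcal B(t)+O(w),\qquad0\le t\le N.\tag{5.1}$$
Combine this with (4.2) and Proposition 4.3(b). For **all** eigenvalues $\lambda\in I_N$ and all $n,n'\le m_\lambda$,
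$$Y_\lambda(n)-Y_\lambda(n')=\sigma\big(\mathcal B(n)-\mathcal B(n')\big)+L_\gamma(\lambda)(n-n')+\tilde O\big(w+\sqrt{|n-n'|/w}\big).\tag{5.2}$$
Beyond the centre, Proposition 4.3(a) gives
$$Y_\lambda(n)\le Y_\lambda(m_\lambda)+\tilde O(1),\qquad n>m_\lambda.\tag{5.3}$$

So an eigenvalue enters only through a drift and a cutoff. We rescale by setting
$$B_N(t)=N^{-1/2}\mathcal B(Nt),\qquad x_\lambda=\sqrt N\,L_\gamma(\lambda)/\sigma,\qquad u_\lambda=m_\lambda/N.$$
For a continuous path $B$, let $\tau_B(x,u)$ be the first maximizer of $B(t)+xt$ on $[0,u]$.

Put $\beta=\frac12+\frac\theta4$. For $\epsilon>0$, let $\mathcal K_\epsilon(B)$ be the set of $(x,u)\in[-1/\epsilon,1/\epsilon]\times[0,1]$ for which $\tau=\tau_B(x,u)$ lies in $[\epsilon,u-\epsilon]$ and
$$B(\tau)+x\tau-B(t)-xt\ge\epsilon|t-\tau|^\beta\quad\text{for all }t\in[0,u].\tag{5.4}$$
These sets increase as $\epsilon\downarrow0$, and the next lemma shows that they exhaust almost all pairs.

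**Lemma 5.1.** *Let $B$ be a standard Brownian motion and fix $(x,u)\in\mathbb R\times(0,1)$. Almost surely, $(x,u)$ has a neighbourhood which is contained in some $\mathcal K_\epsilon(B)$ and on which $\tau_B$ is constant.*

*Proof.* Almost surely the maximizer $\tau$ is unique, lies in $(0,u)$, and satisfies
$$\frac{B(\tau)-B(t)}{|t-\tau|^\beta}\to\infty\qquad(t\to\tau).$$
To see this, note that the limit is unaffected by linear terms, since $\beta<1$. By the Cameron–Martin theorem we may therefore take $x=0$. The two sides of the maximum are then scaled Brownian meanders [7]. A meander is absolutely continuous with respect to the three-dimensional Bessel process [16], and that process divided by $t^\beta$ tends to infinity as $t\to0$ [9].

Consequently (5.4) holds for $t$ near $\tau$, uniformly for all drifts within $1$ of $x$. Away from $\tau$, the function $B(t)+xt$ stays a fixed amount below its maximum. This persists under small changes of $(x,u)$. ∎

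### 5.2 Condensation

Let $R=\lceil N^{4\theta}\rceil$. For $\tau\in(0,1)$, let $\Phi_\tau$ be the normalized restriction of the single sequence
$$n\mapsto e^{-\gamma n}P_{[1,n-1]}(\lambda_c)$$
to the sites within distance $R$ of $\lfloor N\tau\rfloor$.

**Theorem 5.2.** *Let $\lambda_c$ be any mobility edge and let $\epsilon>0$. With probability tending to one, every eigenvalue $\lambda\in I_N$ with $(x_\lambda,u_\lambda)\in\mathcal K_\epsilon(B_N)$ satisfies*
$$|n_\lambda-N\tau|\le R+1,\qquad\min_\pm\|v_\lambda\pm\Phi_\tau\|\le N^{-b/4},\qquad\text{where }\tau=\tau_{B_N}(x_\lambda,u_\lambda).$$
*The vectors $\Phi_\tau$ that occur have disjoint supports, and their number is bounded independently of $N$.*

*Proof.* Since $|x_\lambda|\le1/\epsilon$ and $\beta<1$, (5.4) makes $\tau$ the strict maximizer of $B_N$ on $[\tau-\epsilon',\tau+\epsilon']$, for some deterministic $\epsilon'\in(0,\epsilon)$. Distinct values of $\tau$ are thus $\epsilon'$-separated, which proves the last sentence. Put $n_0=\lfloor N\tau\rfloor$.

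*Step 1: the eigenvector lives near $n_0$.* Let $n\le m_\lambda$ and $d=|n-n_0|\ge R$. We have $\sqrt N(d/N)^\beta\ge\sqrt d\,w^{-1/4}$ and $\sqrt d\ge w^2$. So (5.2) and (5.4) give, for large $N$,
$$Y_\lambda(n)-Y_\lambda(n_0)\le-\tfrac12\sigma\epsilon\sqrt d\,w^{-1/4}+\tilde O\big(w+\sqrt{d/w}\big)\le-w .$$
This applies in particular to $n=m_\lambda$, so (5.3) covers the sites $n>m_\lambda$. By Proposition 4.4,
$$|v_\lambda(n)|\le e^{-w/2}|v_\lambda(n_0)|\qquad\text{whenever }|n-n_0|\ge R.\tag{5.5}$$

*Step 2: there is no resonance near $n_0$.* Call a site $n$ *resonant* if
$$\operatorname{dist}(\lambda_c,\operatorname{spec}H_{[n-3R,j]})\le\kappa\quad\text{for some } j\text{ with }|j-n|\le2R.$$
This event depends only on the potential in $\Lambda_n=[n-3R,n+2R]$. By Lemma 4.1, its probability is at most $q=CR^2\kappa^\alpha$. The site $n_0$ is selected by the potential, so this bound cannot be applied to it directly. We decouple the selection from the local potential.

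Let $M=\lfloor\epsilon'N/2\rfloor$. Call $n\in[M,N-M]$ a *$t$-summit* of the sequence $S$ if $S_j\le S_n+t$ for all $|j-n|\le M$. Let $S^{(n)}$ be the sequence $S$ computed with the potential set to zero on $\Lambda_n$.

On $\Omega_0$, (4.2) gives $\max_j|S_j^{(n)}-S_j|\le K:=C_0R\ell$ for a suitable constant $C_0$. On this event, a $t$-summit of either sequence is a $(t+2K)$-summit of the other.

By (5.1), $n_0$ is a $K$-summit of $S$. Also by (5.1), any $9K$-summit $n$ of $S$ satisfies $\sigma\mathcal B(t)\le\sigma\mathcal B(n)+10K$ for all $|t-n|\le M$. For fixed $n$ the latter event has probability $O(K^2/M)$, by the reflection principle and the independence of the two sides. By Markov's inequality, with probability tending to one the number of $9K$-summits of $S$ is at most $K^3$.

Let $A_n$ be the event that $n$ is a $3K$-summit of $S^{(n)}$ and that the number of $7K$-summits of $S^{(n)}$ is at most $K^3$. It is independent of the event that $n$ is resonant. Two observations hold on $\Omega_0$.

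- If the number of $9K$-summits of $S$ is at most $K^3$, then $A_n$ holds at every $K$-summit $n$ of $S$.
- At most $K^3$ of the events $A_n$ hold. Indeed, if $A_{n'}$ holds, then every $n$ for which $A_n$ holds is a $5K$-summit of $S$, hence a $7K$-summit of $S^{(n')}$.

The second observation gives $\sum_n\mathbb P(A_n)\le K^3+N\,\mathbb P(\Omega_0^c)\le K^3+1$. By the first observation and independence,
$$\mathbb P(\text{some $K$-summit of $S$ is resonant})\le o(1)+q(K^3+1)=o(1)+\tilde O(w^{20}\kappa^\alpha).$$
This tends to zero because $\kappa^\alpha\le w^{-25}$. We may therefore assume that none of the sites $n_0$ is resonant.

*Step 3: comparison with $\Phi_\tau$.* Let $n_1=n_0-3R$. Let $E$ be either $\lambda$ or $\lambda_c$, and put $f(j)=P_{[1,j-1]}(E)$.

For $|j-n_0|\le2R$, the resolvent $G=(E-H_{[n_1,j]})^{-1}$ has norm at most $2/\kappa$. Solving the equation for $f$ on $[n_1,j]$ gives
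$$f(j)=\frac{P_{[n_1,j-1]}(E)}{P_{[n_1,j]}(E)}\,f(j+1)+G(j,n_1)f(n_1-1).$$
Since $\ell<n_1-1<j\le m_\lambda$, (4.1) applies to $f(n_1-1)$ and $f(j)$ for both values of $E$. Together with (4.2), Proposition 4.3(a) and $L_0(E)\to\gamma$, it gives $|f(n_1-1)|\le e^{-\gamma R/2}|f(j)|$.

The last term in the display is therefore $O(e^{-\gamma R/3})f(j)$. Telescoping, we find a constant $C_E\ne0$ with
$$f(j)=C_E\,P_{[n_1,j-1]}(E)\,\big(1+O(Re^{-\gamma R/3})\big),\qquad|j-n_0|\le R.$$
Finally, taking the product over the eigenvalues $\mu$ of $H_{[n_1,j-1]}$,
$$\frac{P_{[n_1,j-1]}(\lambda)}{P_{[n_1,j-1]}(\lambda_c)}=\prod_\mu\Big(1+\frac{\lambda-\lambda_c}{\lambda_c-\mu}\Big)=1+O(RN^{-b/2}).$$
On the window $|j-n_0|\le R$, the vector $v_\lambda$ is thus a multiple of $\Phi_\tau$ up to a pointwise relative error $o(N^{-b/4})$. Together with (5.5), this proves the theorem. ∎

### 5.3 Statistics of the clusters

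Call $\lambda_c$ *regular* if $L_0$ and the distribution function of $k$ are differentiable at $\lambda_c$, the latter with derivative $\rho>0$. This holds for the Lloyd model. It also holds for uniform potentials whenever $\lambda_c$ is interior to the spectrum, by [26, 15] and (F1).

Take $b=1/3$ and $J_N=[\lambda_c-h_N,\lambda_c+h_N]$, where
$$h_N\ge N^{-1/2-\theta/3},\qquad\sqrt N\,h_N\to A\in[0,\infty).$$
Let $\nu$ be the law of $(AL_0'(\lambda_c)U'/\sigma,\,U)$, where $U'$ and $U$ are independent and uniform on $[-1,1]$ and $[0,1]$. For a Brownian motion $B$, let $\mu_B$ be the image of $\nu$ under $\tau_B$.

**Theorem 5.3.** *Let $\lambda_c$ be regular. Almost surely, $J_N$ contains $(2\rho+o(1))Nh_N$ eigenvalues, and $\mu_B$ is purely atomic and carried by local maxima of $B$ in $(0,1)$.*

*Draw $\lambda_1,\dots,\lambda_r$ independently and uniformly from these eigenvalues. Then, jointly in law,*
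$$n_{\lambda_i}/N\to\tau_i,\qquad|\langle v_{\lambda_i},v_{\lambda_j}\rangle|\to\mathbf 1_{\{\tau_i=\tau_j\}},$$
*where, given $B$, the $\tau_i$ are independent with law $\mu_B$.*

*If $A=0$, then $\tau_1$ has density $\frac2\pi\sqrt{(1-t)/t}$ on $(0,1)$, and $\mathbb P(\tau_1=\tau_2)=\frac12$. The ranked atoms of $\mu_B$ then have the Poisson–Dirichlet law $\mathrm{PD}(\frac12,0)$.*

*Proof.* The improved error in (4.8) is $\tilde O(N^{1/2-\theta/2})=o(Nh_N)$. By regularity, this gives the number of eigenvalues in $J_N$. It also shows that the empirical law of $((\lambda-\lambda_c)/h_N,u_\lambda)$ converges almost surely to the uniform law on $[-1,1]\times[0,1]$. Hence the empirical law $\nu_N$ of $(x_\lambda,u_\lambda)$ converges weakly to $\nu$.

By Lemma 5.1 and Fubini's theorem, $\tau_B$ is almost surely locally constant on an open set of full $\nu$-measure. So $\mu_B$ is purely atomic, and its atoms are local maxima by the first lines of the proof of Theorem 5.2. Likewise, the $\nu$-measure of the interior of $\mathcal K_\epsilon(B)$ tends to $1$ as $\epsilon\to0$.

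The law of $B_N$ does not depend on $N$. We can therefore realize all $N$ on one probability space with $B_N=B$, and still have $\nu_N\to\nu$ in probability. Pass to subsequences that converge almost surely and apply the portmanteau theorem. This has two consequences.

- The values $\tau_B(x_{\lambda_i},u_{\lambda_i})$, together with the indicators of their coincidences, converge in law to those of the $\tau_i$.
- The probability that some sampled pair lies outside $\mathcal K_\epsilon(B)$ vanishes as $N\to\infty$ and then $\epsilon\to0$.

Theorem 5.2 now gives the stated convergence.

If $A=0$, then $\tau_1=\tau_B(0,U)$. The arcsine law gives the density
$$\int_t^1\frac{du}{\pi\sqrt{t(u-t)}}=\frac2\pi\sqrt{\frac{1-t}t}.$$
For $u<u'$, the maximizers on $[0,u]$ and $[0,u']$ agree with probability $\frac2\pi\arcsin\sqrt{u/u'}$. The ratio of the smaller to the larger of two independent uniform variables is uniform. Hence $\mathbb P(\tau_1=\tau_2)=\int_0^1\frac2\pi\arcsin\sqrt t\,dt=\frac12$.

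Finally, the masses of the atoms are the lengths of the intervals of $[0,1]$ on which $B$ is below its running maximum. By Lévy's theorem these are distributed as the excursion lengths of Brownian motion in $[0,1]$, whose ranked law is $\mathrm{PD}(\frac12,0)$ [22]. ∎

For $A>0$, each atom thus carries of order $\sqrt N$ asymptotically identical eigenvectors. Since $\theta$ can be taken arbitrarily small, a typical critical eigenvector is concentrated on fewer sites than any power of $N$. It is neither delocalized nor multifractal.

### 5.4 Depth of the skin

The least concave majorant of Brownian motion on $[0,\infty)$ is piecewise linear with positive slopes, and its vertices accumulate only at $0$ and $\infty$ [13]. Almost surely the time $1$ is interior to one of its faces $[t_1,t_2]$. Let $\xi>0$ be the slope of this face.

**Theorem 5.4.** *Let $\lambda_c$ be regular with $L_0'(\lambda_c)\ne0$. Let $J$ be a nondegenerate compact interval with endpoint $\lambda_c$, such that $L_\gamma<0$ on $J\setminus\{\lambda_c\}$. For $D=N^a$ with $0<a<1$,*
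$$\frac{\sqrt D}N\,\#\{\lambda\in J:n_\lambda>D\}\ \longrightarrow\ \frac{\sigma\rho}{|L_0'(\lambda_c)|}\,\xi\qquad\text{in law}.$$

*Proof.* Take $I\supset J$ and $b=a/3$. On $J$ we have $|L_\gamma(\lambda)|\ge c|\lambda-\lambda_c|$. By (4.6), only eigenvalues with $|\lambda-\lambda_c|=\tilde O(D^{-1/2})$ can have $n_\lambda>D$, and these lie in $I_N$. By (4.8), only $\tilde O(\sqrt N)=o(N/\sqrt D)$ of them have $m_\lambda\le\sqrt{ND}$. We discard those.

For the others, put $B(t)=\mathcal B(Dt)/\sqrt D$ and $x=\sqrt D\,|L_\gamma(\lambda)|/\sigma$. By (5.2), uniformly for $n=tD\le m_\lambda$,
$$\frac{Y_\lambda(n)}{\sigma\sqrt D}=B(t)-xt+o(1)(1+\sqrt t).$$
Let $\xi,t_1,t_2$ refer to this path $B$. Their joint law does not depend on $N$. Fix $\epsilon>0$. Since $B$ lies below the line through its face, we have the following two cases.

- If $x\ge\xi+\epsilon$, then $B(t)-xt\le B(t_1)-xt_1-\epsilon(t-t_1)$ for all $t\ge1$.
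- If $x\le\xi-\epsilon$, then $B(t)-xt\le B(t_2)-xt_2-\epsilon(t_2-1)$ for all $t\le1$.

Use Proposition 4.4 and (5.3). With probability tending to one, $n_\lambda\le D$ for all eigenvalues in the first case, and $n_\lambda>D$ for all eigenvalues in the second.

By (4.8) and regularity, the number of eigenvalues in $J$ with $x\le x_0$ is
$$\Big(\frac{\sigma\rho\,x_0}{|L_0'(\lambda_c)|}+o(1)\Big)\frac N{\sqrt D},$$
locally uniformly in $x_0$. Take $x_0=\xi\pm\epsilon$ and let $\epsilon\to0$. ∎

The proof shows that skin modes with $|L_\gamma(\lambda)|$ of order $D^{-1/2}$ do reach depth $D$. So the exponent $-2$ in Theorem 4.5 cannot be improved. The skin depth diverges as $|L_\gamma|^{-2}$, much faster than the decay length $|L_\gamma|^{-1}$.

## 6. Conclusion

The sign of $L_\gamma$ classifies the eigenvectors of the open chain down to the scale $N^{-1/2}$, up to logarithms, at every disorder strength. For the Lloyd model this is the winding criterion evaluated at $\lambda+is$. At the transition the eigenvectors leave the edge collectively, gathering at the local maxima of one Brownian path before they separate into individual Anderson states.

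Several questions remain. Theorems 4.5 and 5.2 need no regularity of the potential, but the counting statements in Theorems 5.3 and 5.4 assume differentiability at the mobility edge. For singular densities of states the scaling of the critical window may be different. Our proofs also rely on independence and on nearest-neighbour hopping. Correlated potentials, strips and higher dimensions are the natural next cases.
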